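\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\T{\mathcal T}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\rd{\mathrm{red}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title{The Ptolemy field of higher rank representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Goerner and Zickert conjectured that the Ptolemy field of a
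generic, boundary-non-degenerate representation of a $3$-manifold group in
$\SL(n,\C)$ or $\PSL(n,\C)$ is its trace field, and proved this for $n=2$.
We prove the conjecture and extend it to all complex semisimple groups. We also
show that, for a cusped or closed manifold, the two fields agree at every
isolated point of a reduced Ptolemy variety for $\SL(n,\C)$ or $\PSL(n,\C)$,
with no hypothesis on the representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Ptolemy field}
Let $M$ be a compact, connected, oriented $3$-manifold with an ideal
triangulation $\T$. The Ptolemy variety $P_n(\T)$ of
Garoufalidis--Thurston--Zickert~\cite{GTZ}, which builds on work of Fock and
Goncharov~\cite{FG}, parametrizes boundary-unipotent representations
$\pi_1(M)\to\SL(n,\C)$ together with a generic decoration. Rescaling the
decoration gives a torus action, with quotient the reduced Ptolemy variety
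$P_n(\T)_\rd$. The values of the invariant monomials at a point $c$ generate its
\emph{Ptolemy field} $k_c$. This is the field that one reads off after solving
the Ptolemy relations.

Garoufalidis--Goerner--Zickert~\cite{GGZ} proved that for $n=2$ the Ptolemy field
is the trace field $k_\rho$ of the corresponding representation $\rho$, provided
that no peripheral subgroup has trivial image. For general $n$ they call $\rho$
\emph{boundary-non-degenerate} if the image of every peripheral subgroup contains
a regular unipotent element, i.e.~one with a single Jordan block. They
conjectured that $k_c=k_\rho$ for all such representations in $\SL(n,\C)$ and
$\PSL(n,\C)$. We know of no earlier proof for any $n\geq3$.

\subsection{Central quotients and other groups}
Ptolemy varieties for the simply connected groups of rank two are due to
Zickert~\cite{Zickert}; see Gilles~\cite{Gilles} for the other types. We work with
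any simply connected, semisimple, complex group $G$ and any subgroup $Z$ of its
center. The \emph{trace field} of $\rho\colon\pi_1(M)\to G/Z$ is generated by the
traces, in all finite dimensional representations of $G$, of all lifts to $G$ of
elements in the image. For $G=\SL(n,\C)$ the ordinary trace suffices, by Newton's
identities.

As noted in~\cite{GGZ}, traces and Ptolemy coordinates for $\PSL(n,\C)$ are
ambiguous by $n$th roots of unity. In our conventions both fields contain the
$d$th roots of unity, where $d$ is the exponent of $Z$. This removes the
ambiguity, and it adjoins nothing when $Z$ is trivial or $\{\pm I\}$. Precise
definitions are in Section~\ref{sec:Ptolemy}.

\subsection{Our results}
The conjecture is the case $G=\SL(n,\C)$ of the following theorem.

\begin{theorem}\label{thm:Main}
For all $G$ and $Z$, the Ptolemy field of a generic, boundary-non-degenerate,
boundary-unipotent representation $\pi_1(M)\to G/Z$ is equal to its trace field.
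\end{theorem}

The hypothesis on the boundary cannot simply be deleted.

\begin{theorem}\label{thm:Converse}
Let $\rho$ be generic and boundary-unipotent, but not boundary-non-degenerate.
Suppose that $G=\SL(n,\C)$ with $n\geq6$, or that the lifts of the image of
$\rho$ have finite centralizer in $G$. Then $\rho$ has a generic decoration whose
Ptolemy field is transcendental over $k_\rho$.
\end{theorem}

In computations one is interested in the $0$-dimensional components of the reduced
Ptolemy variety. For small $n$ these can be boundary-degenerate, as
Goerner--Zickert~\cite{GZ} observed for $n=2$; see also Section~\ref{sec:Example}.
Nevertheless, their fields are trace fields.

\begin{theorem}\label{thm:Isolated}
Let $G=\SL(n,\C)$ and let $Z$ be arbitrary. If $n=5$, assume that the boundary
components of $M$ are tori or spheres. Let $c$ be a point of a reduced Ptolemy
variety which is isolated among the points with the same character. Then
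$k_c=k_\rho$. In particular, this holds for every isolated point.
\end{theorem}

\begin{corollary}\label{cor:Finite}
For $G$ and $M$ as in Theorem~\ref{thm:Isolated}, the Ptolemy field equals the
trace field at all points with a given character if and only if there are only
finitely many such points.
\end{corollary}

\begin{remark}
The assumption for $n=5$ is used only in Section~\ref{sec:Five}, for one type of
non-semisimple representation of a manifold with connected boundary. We do not
know whether it is necessary.
\end{remark}

The proof in~\cite{GGZ} computes traces of explicit loops. We instead use the
standard method of comparing fields through their stabilizers in the automorphism
group of $\C$. This reduces Theorem~\ref{thm:Main} to recovering a representation
from its character. For $\SL(n,\C)$ that is classical once irreducibility is known.
For many other groups characters do not determine even the semisimple
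representations (Larsen~\cite{Larsen}), and we show that a regular unipotent
element restores uniqueness (Proposition~\ref{prop:Character}). Kret and
Shin~\cite{KS} prove a statement of this kind for spin similitude groups. The other
two theorems rest on an analysis of the endomorphisms of a generic configuration of
partial flags.

\section{Notation}

\subsection{Triangulations}
We write $\pi=\pi_1(M)$ and call the boundary components \emph{cusps}. As
in~\cite{GGZ}, interior vertices are drilled out and become spherical cusps, so
closed manifolds are included. The words vertex, edge and simplex refer to the lift
$\widetilde\T$ of $\T$ to the universal cover, unless stated otherwise. Each vertex
lies over a cusp, and its stabilizer in $\pi$ is a peripheral subgroup. Any two
simplices are joined by a chain of simplices in which consecutive ones share a face.

\subsection{Miscellaneous}
\begin{itemize}
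\item We give $G$ its split structure over $\Q$, with Borel subgroup $B=DN$, where
$D$ is a maximal torus and $N$ is the unipotent radical.
\item A \emph{flag} is a point $F\in G/B$, and $N_F$ is the unipotent radical of its
stabilizer. Two flags are \emph{opposite} if their stabilizers meet in a torus. For
$\SL(n,\C)$ we write a flag as $0=F_0\subset\dots\subset F_n=V=\C^n$.
\item $\Q(Z)$ is the field of $d$th roots of unity, where $d$ is the exponent of $Z$.
\item The \emph{character} of a homomorphism to $G$ is the collection of its traces
in all finite dimensional representations of $G$.
\end{itemize}

\section{The Ptolemy varieties}\label{sec:Ptolemy}

\subsection{Framed representations}
A boundary-unipotent representation $\pi\to G/Z$ pulls $G$ back to a central
extension $\Pi$ of $\pi$ by $Z$, with a homomorphism $\Pi\to G$. Unipotent elements of
$G/Z$ have unique unipotent lifts, so the stabilizer of each vertex $v$ lifts to a
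subgroup $\Gamma_v\subset\Pi$. We fix $\Pi$ and the $\Gamma_v$, which amounts to
fixing the obstruction class. If $Z$ is trivial, then $\Pi=\pi$.

\begin{definition}
A \emph{framed representation} is a pair $(\rho,F)$, where $\rho\colon\Pi\to G$ is the
identity on $Z$, and $F$ is a $\rho$-equivariant assignment of flags to the vertices
such that $\rho(\Gamma_v)\subset N_{F(v)}$.
\end{definition}

A framing is determined by its value at one vertex $v_x$ over each cusp $x$. The trace
field $k_\rho$ is generated by the values of the character of $\rho$. It is countable
and contains $\Q(Z)$.

The set $\mathcal V=\coprod_x\Pi/\Gamma_{v_x}$ maps onto the set of vertices, and the
fibers are $Z$-orbits. A \emph{decoration} of $(\rho,F)$ is an equivariant map
$A\colon\mathcal V\to G/N$ lying over $F$. The torus $T=\prod_xD$ acts transitively on
the decorations by right multiplication. This is the \emph{diagonal action}.

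\subsection{The Ptolemy coordinates}
Fix a non-empty open set $\Omega\subset(G/N)^4$, defined over $\Q$ and invariant under
$G$ and $D^4$, whose elements lie over pairwise opposite flags. Fix also finitely many
regular functions $f_t\colon\Omega\to\C^*$, defined over $\Q$, such that
\begin{enumerate}
\item[(i)] each $f_t$ is $G$-invariant and is an eigenfunction for $D^4$;
\item[(ii)] the $f_t$ separate the $G$-orbits in $\Omega$.
\end{enumerate}
A framed representation is \emph{generic} if the four flags of each simplex lie in the
image of $\Omega$. A representation is generic if it has a generic framing.

For $\SL(n,\C)$ we always use the coordinates of~\cite{GTZ}. Here
$t=(t_0,\dots,t_3)$ has sum $n$ and $0\le t_j<n$, and $f_t(g_0N,\dots,g_3N)$ is the
determinant formed by the first $t_j$ columns of the $g_j$. Property (ii) is proved
in~\cite{GTZ}. Genericity means that for each simplex $(v_0,\dots,v_3)$
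\begin{equation}\label{eq:Generic}
V=F_{t_0}(v_0)\oplus F_{t_1}(v_1)\oplus F_{t_2}(v_2)\oplus F_{t_3}(v_3)
\qquad\text{whenever }t_0+t_1+t_2+t_3=n.
\end{equation}
For the other groups any system satisfying (i) and (ii) will do, and such systems
exist. Indeed, let $w_0\in G(\Q)$ represent the longest element of the Weyl group. A
pairwise opposite quadruple is equivalent to a unique one of the form
$(N,d_1w_0N,u_2d_2w_0N,u_3d_3w_0N)$ with $d_j\in D$ and $u_j\in N$. One may take the
fundamental weights of the $d_j$ and the root components of the $\log u_j$, on the
set where these are non-zero.

For each simplex $k$ of $\T$ fix a lift to $\widetilde\T$ and lifts of its vertices
to $\mathcal V$. Evaluating $f_t$ on a generic decoration at these four points gives
the \emph{Ptolemy coordinate} $c_{t,k}$. The torus $T$ multiplies $c_{t,k}$ by a
character $\alpha^*(t,k)$. We extend $\alpha^*$ linearly. The monomials $c^w$ with
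$w\in\Ker\alpha^*$ depend only on $(\rho,F)$.

\begin{definition}
The \emph{Ptolemy field} of a generic framed representation is
\[
k_c=\Q(Z)\big(\{c^w\mid w\in\Ker\alpha^*\}\big).
\]
The \emph{reduced Ptolemy variety} is the set of all tuples
$(c^w)_{w\in\Ker\alpha^*}$ arising from generic framed representations of $\Pi$.
\end{definition}

Changing the lifts multiplies the coordinates by $d$th roots of unity, and so does not
change $k_c$. For $\SL(n,\C)$ and $\PSL(2,\C)$ our coordinates agree up to sign with
those of~\cite{GGZ}, so we recover the fields and varieties defined there.

\begin{lemma}\label{lem:Invariants}
Two generic framed representations of $\Pi$ are conjugate if and only if they have the
same invariant monomials.
\end{lemma}
\begin{proof}
Only the ``if'' part needs proof. Let $A$ and $A'$ be decorations of $(\rho,F)$ and
$(\rho',F')$, with coordinates $c$ and $c'$. The homomorphism $w\mapsto(c'/c)^w$
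factors through the image of $\alpha^*$. Since $\C^*$ is divisible, it extends to the
character group of $T$, and is thus given by an element of $T$. So we may assume that
$c=c'$.

By (ii) and equivariance, each simplex $\Delta$ has an element $g_\Delta\in G$ with
$A'=g_\Delta A$ over the vertices of $\Delta$. Two points of $G/N$ over opposite flags
have trivial common stabilizer, so adjacent simplices have the same $g_\Delta$. Hence
$A'=gA$ for a single $g$. Equivariance now shows that $\rho'(\gamma)$ and
$g\rho(\gamma)g^{-1}$ agree on the image of $A'$, so they are equal.
\end{proof}

\subsection{The Galois action}
Let $\tau$ be a field automorphism of $\C$ fixing $\Q(Z)$. It fixes $Z$ pointwise, so
it takes a generic framed representation $(\rho,F)$ of $\Pi$ to another one,
$(\rho^\tau,F^\tau)$. It acts on invariant monomials and on characters by acting on
their values.

\begin{lemma}\label{lem:Galois}
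We always have $k_\rho\subset k_c$. Equality holds if and only if
$(\rho^\tau,F^\tau)$ is conjugate to $(\rho,F)$ for every $\tau$ fixing $k_\rho$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Invariants}, $\tau$ fixes $k_c$ exactly when the two framed
representations are conjugate. It fixes $k_\rho$ exactly when $\rho^\tau$ and $\rho$
have the same character. Every subfield of $\C$ is the fixed field of the
automorphisms fixing it, and the result follows.
\end{proof}

The proof also shows that $k_c$ does not depend on the choice of the $f_t$.

\subsection{The figure-$8$ knot sister}\label{sec:Example}
For the two-simplex triangulation of this manifold, $P_2(\T)_\rd$ is given by
$x^2-x-1=0$, where $x=c_{13,0}/c_{23,0}$; see~\cite[Sec.~3.1]{GGZ}. Label the edges
$\varepsilon_{13,0}$ and $\varepsilon_{23,0}$ by $1$ and $2$ in $\Z/5\Z$. The edge
identifications listed there show that this is a cocycle, so it defines a homomorphism
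$\pi\to\Z/5\Z$ which is trivial on the boundary. Send $1$ to
$\mathrm{diag}(\zeta,\zeta^{-1})$, where $\zeta$ is a primitive fifth root of unity, and
decorate by the vector $(1,1)$. Then
\[
x=\frac{\zeta-\zeta^{-1}}{\zeta^2-\zeta^{-2}}=\frac1{\zeta+\zeta^{-1}}.
\]
Thus both points of $P_2(\T)_\rd$ are boundary-trivial, and both fields are
$\Q(\sqrt5)$. So Theorem~\ref{thm:Isolated} covers new cases even for $n=2$, and
Theorem~\ref{thm:Converse} fails if both of its alternative assumptions are dropped.

\section{The Ptolemy field and the trace field}

\subsection{Regular unipotent elements}
We use the following classical facts.
\begin{enumerate}
\item[(a)] An element of $N$ is regular if and only if it fixes exactly one flag, and
if and only if all of its simple root coordinates are non-zero
(Steinberg~\cite{Steinberg}).
\item[(b)] The normalizer of a non-trivial, closed, connected, unipotent subgroup of $G$
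lies in a proper parabolic subgroup (Borel--Tits~\cite{BT}).
\item[(c)] A non-zero nilpotent element $e$ of a reductive Lie algebra lies in an
$\mathfrak{sl}_2$-triple $(e,h,f)$. The triples with $e$ regular, called
\emph{principal}, are conjugate under the connected group. For a principal triple in
$\mathfrak g$, the element $h$ is regular with even eigenvalues on $\mathfrak g$, and the
centralizer of the triple is the center of $G$ (Jacobson--Morozov,
Kostant~\cite{Kostant}).
\end{enumerate}

Given $(\rho,F)$, let $J(v)$ be the set of indices $i$ such that the $i$th simple root
coordinate of $N_{F(v)}$ vanishes on $\rho(\Gamma_v)$. It depends only on the cusp $x$
below $v$, and we also write $J(x)$. For $\SL(n,\C)$,
\[
i\in J(v)\iff(\rho(u)-1)F_{i+1}(v)\subset F_{i-1}(v)\quad\text{for all }u\in\Gamma_v.
\]

\begin{lemma}\label{lem:J}
Some element of $\rho(\Gamma_v)$ has non-zero $i$th coordinate for every $i\notin J(v)$.
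In particular, $\rho$ is boundary-non-degenerate if and only if every $J(v)$ is empty,
and the framing is then unique.
\end{lemma}
\begin{proof}
The simple root coordinates define a homomorphism from $\Gamma_v$ to a vector space. The
Zariski closure of the image is a linear subspace, which is not a finite union of proper
subspaces. The rest follows from (a).
\end{proof}

\begin{lemma}\label{lem:Reductive}
If $\rho$ is generic and boundary-non-degenerate, its image lies in no proper parabolic
subgroup. Hence, the image has reductive Zariski closure.
\end{lemma}
\begin{proof}
Let $P$ be a parabolic subgroup containing the image, and let $vw$ be an edge. A regular
unipotent element of $\rho(\Gamma_v)$ lies in a Borel subgroup of $P$, which by (a) is the
stabilizer of $F(v)$. The same holds for $w$. Two opposite Borel subgroups generate $G$,
so $P=G$. Now apply (b) to the unipotent radical of the closure.
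\end{proof}

\subsection{Recovering a representation from its character}

\begin{proposition}\label{prop:Character}
Let $\rho$ and $\rho'$ be homomorphisms from a group $\Pi$ to $G$ which have the same
character, and whose images have reductive Zariski closures. If $\rho(\gamma)$ and
$\rho'(\gamma)$ are regular unipotent for some $\gamma$, then $\rho$ and $\rho'$ are
conjugate.
\end{proposition}
\begin{proof}
Let $K\subset G\times G$ be the Zariski closure of the image of $(\rho,\rho')$, with Lie
algebra $\mathfrak k$ and projections $p$ and $p'$. By density, $p$ and $p'$ have the same
character. Hence $p'(\Ker p)$ consists of unipotent elements. It is normal in the
reductive group $p'(K)$, so it is trivial. Thus $p$ is injective and $K$ is reductive.

Complete $e=\log(\rho(\gamma),\rho'(\gamma))$ to a triple $(e,h,f)$ in $\mathfrak k$. Both
of its images in $\mathfrak g$ are principal. After conjugating $\rho$ and $\rho'$ we may
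assume that $p$ and $p'$ agree on the triple, and that $p(h)$ has centralizer $D$. We
claim that now $p=p'$.

Let $C$ be the identity component of the centralizer of $h$ in $K$. Both $p$ and $p'$ map
$C$ into $D$, so $C$ is a maximal torus of $K$. For $s\in C$ the elements $p(s)$ and
$p'(s)$ have the same traces, so they are conjugate under the Weyl group of $G$. As $C$
is irreducible, one element of the Weyl group works for all $s$. This element fixes the
regular element $p(h)$, so it is trivial. Thus $p=p'$ on $C$.

The $\mathfrak{sl}_2$-module $\mathfrak k$ embeds in $\mathfrak g$, so its weights are even.
It is therefore generated by its zero weight space, which is the Lie algebra of $C$. It
follows that $p=p'$ on $\mathfrak k$, and hence on the identity component $K^0$.

Evenness also shows that the centralizer of $e$ in $\mathfrak k$ has dimension $\dim C$, so
$(e,h,f)$ is principal in $\mathfrak k$. By (c), every component of $K$ contains an element
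$k$ centralizing the triple. Then $p(k)$ and $p'(k)$ are central in $G$. Since they have
the same traces, they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
Let $\tau$ fix $k_\rho$. Then $\rho$ and $\rho^\tau$ have the same character, and both are
generic and boundary-non-degenerate. If $\rho(\gamma)$ is regular unipotent, so is
$\rho^\tau(\gamma)$. By Lemma~\ref{lem:Reductive} and Proposition~\ref{prop:Character}, the
two representations are conjugate. The conjugation takes $F$ to $F^\tau$, because the
framing is unique. The theorem follows from Lemma~\ref{lem:Galois}.\qed

\begin{remark}
For $\SL(n,\C)$, Lemma~\ref{lem:Reductive} says that $\rho$ is irreducible. The conjecture
itself therefore needs only the classical fact that an irreducible representation is
determined by its character, in place of Proposition~\ref{prop:Character}.
\end{remark}

\section{Boundary-degenerate representations}\label{sec:Degenerate}

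\subsection{Pencils of framings}
Let $(\rho,F)$ be generic and let $i\in J(x)$. Then $\rho(\Gamma_{v_x})$ lies in the
unipotent radical of the $i$th minimal parabolic subgroup containing the stabilizer of
$F(v_x)$. We may thus move $F(v_x)$ along a projective line while keeping $\rho$ and the
flags over the other cusps fixed. We call this family of framings the \emph{pencil} at
$(x,i)$. All but finitely many of its members are generic. For $\SL(n,\C)$ it consists of
all choices of $F_i(v_x)$ between $F_{i-1}(v_x)$ and $F_{i+1}(v_x)$. Consider the condition
\begin{equation}\label{eq:Star}
\text{in every pencil, all generic members are conjugate to }(\rho,F).\tag{$*$}
\end{equation}

In Sections~\ref{sec:Endo} and~\ref{sec:Bound} we let $G=\SL(n,\C)$ and
assume~\eqref{eq:Star}. From now on ``invariant'' means $\Pi$-invariant, and we often
write $u$ for $\rho(u)$.

\subsection{The endomorphism of a pencil}\label{sec:Endo}
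Let $E_{x,i}$ be the algebra of endomorphisms of $V$ which commute with $\rho$ and
preserve every $F_j(v)$, except possibly the $F_i(v)$ with $v$ over $x$.

\begin{lemma}\label{lem:Endo}
For any generic framed representation, $\dim E_{x,i}\leq2$. If \eqref{eq:Star} holds and
$i\in J(x)$, then $E_{x,i}$ is spanned by $1$ and an element $b$ with $b^2=b$ or $b^2=0$,
and $b$ preserves none of the $F_i(v)$ with $v$ over $x$.
\end{lemma}
\begin{proof}
An endomorphism preserving the flags at $v_0$ and $v_1$ of a simplex is diagonal in a
basis adapted to both. By~\eqref{eq:Generic}, a vector spanning $F_1(v_2)$ has no zero
coordinate in this basis. So an endomorphism preserving all flags is scalar. For an
element of $E_{x,i}$, preserving one $F_i(v)$ with $v$ over $x$ is a single linear
condition, and by equivariance it implies preserving all flags. This gives the bound. An
element conjugating $(\rho,F)$ to another member of the pencil is a non-scalar element of
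$E_{x,i}$. Finally, a $2$-dimensional algebra is $\C\times\C$ or $\C[b]/(b^2)$.
\end{proof}

\subsection{The bound on $n$}\label{sec:Bound}

\begin{lemma}\label{lem:Five}
Suppose that $i\in J(x)$ and $i\geq2$. Then $n=5$, there is only one cusp, and
$J(x)=\{2\}$. Moreover, $b$ can be chosen of rank one, and for every simplex
\begin{equation}\label{eq:Five}
\Img b=F_3(v_k)\cap F_3(v_l)\quad(k\neq l),\qquad \Ker b=\bigoplus_{k=0}^3F_1(v_k).
\end{equation}
\end{lemma}
\begin{proof}
Fix a simplex and a non-scalar $a\in E_{x,i}$, and write $F^k_j=F_j(v_k)$. Each line $F_1^k$
is an eigenline of $a$, with eigenvalue $\lambda_k$. For a tuple $s$ of four non-negative
integers with sum $n-1$, the space $P_s=\bigoplus_kF^k_{s_k}$ is a hyperplane. Call $s$
\emph{good} if some entry is $0$ and no entry is $i$. If $s$ is good, $a$ preserves $P_s$
and acts on $V/P_s$ by $\lambda_k$ whenever $s_k=0$. The permutations of $(n-1,0,0,0)$ are
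good if $i\neq n-1$, and those of $(n-2,1,0,0)$ are good if $i=n-1$. So all $\lambda_k$ have
a common value $\lambda$, and the image of $b=a-\lambda$ lies in $P_s$ for every good $s$.

Consider the $n$ independent hyperplanes $K_j=F^0_j\oplus F^1_{n-1-j}$, $0\leq j<n$. If
neither $j$ nor $n-1-j$ equals $i$, then $\Img b\subset K_j$. If $j=i\neq n-1-j$, the tuples
$(i-1,n-1-i,1,0)$ and $(i-1,n-1-i,0,1)$ are good. By~\eqref{eq:Generic} their hyperplanes
meet in $F^0_{i-1}\oplus F^1_{n-1-i}$, so again $\Img b\subset K_j$. The case
$j\neq i=n-1-j$ is symmetric. Since $b\neq0$, we conclude that $n=2i+1$ and that
\[
\Img b=\bigcap_{j\neq i}K_j=F^0_{i+1}\cap F^1_{i+1}.
\]
The same holds for any two vertices of the simplex. This line $L$ is not contained in
$F^k_i$, because $F^k_i\cap F^l_{i+1}=0$. As $b$ preserves $F^k_{i-1}$, it vanishes on it. So
the four spaces $F^k_{i-1}$ do not span $V$, and \eqref{eq:Generic} gives $4(i-1)<2i+1$. Hence
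$i=2$ and $n=5$, and \eqref{eq:Five} follows. Up to scale $b$ is the only element of rank one
in $E_{x,2}$, so it does not depend on the simplex. We scale it so that $b^2=b$ or $b^2=0$.

The line $L$ is invariant, so every $\Gamma_v$ acts trivially on it. Since
$F_3(v)=F_2(v)\oplus L$, we have $2\in J(v)$ for all $v$. For a second cusp $x'$, the rank one
element of $E_{x',2}$ would be a multiple of $b$ by~\eqref{eq:Five}. This is impossible, as $b$
does not preserve $F_2$ over $x$.

It remains to exclude $1\in J(x)$. Suppose it holds, and let $b_1\in E_{x,1}$ be as in
Lemma~\ref{lem:Endo}. Since $3,4\notin J(x)$, some $u\in\Gamma_v$ has a single Jordan block on
$V/F_2(v)$, and there $b_1$ is a polynomial in $u-1$. Being idempotent or of square zero, this
polynomial is a constant or a multiple of $(u-1)^2$. So $b_1$ is scalar on $V/F_3(v)$. For an
edge $vw$ we have $F_2(w)\cong V/F_3(v)$, so $b_1$ preserves $F_1(w)$, a contradiction.
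\end{proof}

\begin{lemma}\label{lem:Four}
Suppose that $J(v)\subset\{1\}$ for all $v$, and that $J(x)=\{1\}$. Then $n\leq4$. If $n=3$ or
$4$, there is only one cusp, and the smallest non-zero invariant subspaces have dimension
$n-2$. There is exactly one of these, namely $L=F_{n-1}(v)\cap F_{n-1}(w)$ for any edge $vw$,
and $L\neq F_{n-2}(v)$.
\end{lemma}
\begin{proof}
Let $U$ be an invariant subspace of dimension $m$, with $0<m<n$. Some element of $\Gamma_v$
has a single Jordan block on $V/F_1(v)$, so $U+F_1(v)$ is a member of $F(v)$. Hence
$U\subset F_{m+1}(v)\cap F_{m+1}(w)$ for every edge. This gives $m\leq2m+2-n$, that is,
$m\geq n-2$. Applying this to the kernel and the image of $b\in E_{x,1}$ gives $n\leq4$.

Let $n=3$ or $4$. Then the kernel or the image of $b$ has dimension $n-2$, and any invariant
subspace of this dimension equals $L$. Since $F_{n-2}(v)\not\subset F_{n-1}(w)$, the space $L$
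is not a member of $F(v)$. By Lemma~\ref{lem:J}, $J(v)=\{1\}$ for all $v$.

Suppose that $x'$ is a second cusp. After interchanging $x$ and $x'$ if necessary, some simplex
has two vertices not over $x$. Then $b$ preserves two opposite flags, so it is diagonalizable,
and $V=\Ker b\oplus\Img b$. The uniqueness of $L$ forces $n=3$ and shows that both summands are
irreducible. So the commutant of $\rho$ has dimension $2$, and $E_{x,1}=E_{x',1}$. This is
impossible, as $b$ does not preserve $F_1$ over $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Converse}}
Let $F$ be a generic framing of $\rho$. By Lemma~\ref{lem:J} some $J(x)$ is non-empty.
Condition~\eqref{eq:Star} fails: for $n\geq6$ by Lemmas~\ref{lem:Five} and~\ref{lem:Four}, and
in the case of a finite centralizer because a pencil is infinite. By
Lemma~\ref{lem:Invariants}, some invariant monomial is non-constant on the generic members of
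a pencil. It takes uncountably many values there, while the algebraic closure of $k_\rho$ is
countable.\qed

\section{Isolated points}

\subsection{The setup of the proof}
Let $(\rho,F)$ represent a point $c$ as in Theorem~\ref{thm:Isolated}. The generic members of
an irreducible algebraic family of framed representations form a connected set. So by
Lemma~\ref{lem:Invariants}, $(\rho,F)$ has the following property.
\begin{enumerate}
\item[(R)] In an irreducible family of framed representations which contains $(\rho,F)$ and has
constant character, every generic member is conjugate to $(\rho,F)$.
\end{enumerate}
In particular \eqref{eq:Star} holds. Fix $\tau$ fixing $k_\rho$. By Lemma~\ref{lem:Galois} we must
show that $(\rho^\tau,F^\tau)$ is conjugate to $(\rho,F)$. By Theorem~\ref{thm:Main} we may assume
that some $J(x)$ contains an index $i$. Then $n\leq5$, and we let $b$ be the endomorphism of
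Section~\ref{sec:Degenerate}. Note that $\tau$ permutes the isomorphism classes of composition
factors of $V$, preserving their dimensions and multiplicities.

\subsection{The case $n=2$}
If $b^2=b$, then $\rho$ is diagonal and trivial on every $\Gamma_v$. So $\rho^\tau$ is conjugate to
$\rho$, and the framings of $\rho$ form a product of projective lines. The claim follows from (R).

If $b^2=0$, choose a basis with $e_2\in F_1(v_x)$ and $e_1=be_2$. The flags over the other cusps are
spanned by $e_1$. As $\rho$ commutes with $b$, it is upper triangular with both diagonal entries
equal to $\frac12\Tr\rho$. So $\rho^\tau$ has the same diagonal, and the same flags at the chosen
vertices. Apply (R) to the family $(1-s)\rho+s\rho^\tau$, $s\in\C$.

\subsection{Extensions}
From now on $3\le n\le5$, so there is only one cusp. Fix a vertex $v$ and write $\Gamma=\Gamma_v$ and
$F_j=F_j(v)$. Each subquotient of $V$ inherits a flag from $F(v)$. We call the subquotient
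\emph{stable} if, as a representation with a flag, it is isomorphic to its $\tau$-conjugate. If an
element of $\Gamma$ acts on it with a single Jordan block, the flag is determined by the
representation and may be ignored.

\begin{lemma}\label{lem:Extension}
If $U$ is an invariant subspace such that $U$ and $V/U$ are stable, then $(\rho^\tau,F^\tau)$ is
conjugate to $(\rho,F)$.
\end{lemma}
\begin{proof}
Choose a basis adapted to both $U$ and $F(v)$. Then $\rho$ is block triangular, and $F(v)$ is a
coordinate flag. By stability, a block diagonal matrix preserving this flag conjugates $\rho^\tau$
to a representation $\rho'$ with the same diagonal blocks as $\rho$. The maps $(1-s)\rho+s\rho'$ are
representations with constant character, and $F(v)$ defines a framing of each. Apply (R).
\end{proof}

\subsubsection{The case $n=4$}
By Lemma~\ref{lem:Four}, $L=\Ker b=\Img b$ is irreducible, $V/L\cong L$, and $F_3=F_2+L$. Since
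$J(v)=\{1\}$, the group $\Gamma$ acts trivially on $F_2$ but not on $F_3$. So it acts non-trivially on
$L$. Hence $L$ and $V/L$ are stable, and Lemma~\ref{lem:Extension} applies.

\subsubsection{The case $n=3$ or $5$, with $b^2=b$}
We may take $b$ of rank one. Then $V=L\oplus W$, where $L=\Img b$ and $W=\Ker b$. It suffices to show
that $W$ is irreducible and that an element of $\Gamma$ has a single Jordan block on $W$, for then $L$
and $V/L$ are stable.

For $n=3$, the only invariant line is $L$, and $\Gamma$ acts non-trivially since $2\notin J(v)$. For
$n=5$, the flag of $W$ is given by $W_1=F_1$ and $W_j=F_{j+1}\cap W$ for $j\geq2$. For $j\ge 2$ we have
$F_{j+1}=W_j\oplus L$, so $(u-1)W_j=(u-1)F_{j+1}$ for $u\in\Gamma$. As $1,3,4\notin J(v)$, some $u$
satisfies $(u-1)W_j\not\subset W_{j-2}$ for $j=2,3,4$, and thus has a single Jordan block. A proper
non-zero invariant subspace of $W$ would be one of the $W_j$. Then $F_1$, $F_3$ or $F_4$ would be
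invariant, contradicting~\eqref{eq:Generic}.

\subsection{The case $n=3$ or $5$, with $b^2=0$}
Here $n=2i+1$ and $J(v)=\{i\}$. The line $L=\Img b$ lies in the hyperplane $W=\Ker b$, and for every
edge $vw$ we have
\begin{equation}\label{eq:LW}
L=F_{i+1}(v)\cap F_{i+1}(w),\qquad F_{i+1}=F_i\oplus L,\qquad F_i\cap W=F_{i-1}.
\end{equation}
The group $\Pi$ acts on $L$ and on $V/W$ by the same character $\chi$. We twist by $\chi^{-1}$. This gives
a representation of $\pi$ and does not change the action of $\Gamma$.

Put $Y=W/L$, and let $S\subset Y$ be the image of $F_{i-1}$. Then $\dim Y=2i-1$ and $\dim S=i-1$. For
$n=5$, condition~\eqref{eq:Generic} with $t=(3,1,1,0)$ and its permutations shows that the translates of
$S$ at the vertices of a simplex are four lines in general position in $Y$. So, for both values of $n$,
the space $S$ contains no non-zero invariant vector, and an automorphism of the $\pi$-module $Y$ which
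preserves $S$ is scalar.

Choose $e\in F_i\setminus W$, and identify $Y$ with a complement of $L$ in $W$ containing $F_{i-1}$. In the
decomposition $V=L\oplus Y\oplus\C e$, the representation is
\begin{equation}\label{eq:Block}
\begin{pmatrix}1&\xi&\phi\\0&\rho_Y&\beta\\0&0&1\end{pmatrix},\qquad
\xi(\Gamma)\subset S^\perp,\quad\beta(\Gamma)\subset S,\quad\phi(\Gamma)=0.
\end{equation}
With $\rho_Y$ fixed, the last three conditions say exactly that $F(v)$ defines a framing.

\subsubsection{Cohomology}
Let $g$ be the genus of $\partial M$. For a finite dimensional $\pi$-module $U$ and a $\Gamma$-invariant
subspace $R$, let $H^j(U,R)$ be the cohomology of the complex of $U$-valued cochains on $M$ whose
restriction to $\partial M$ takes values in $R$. Let $h^j(U,R)$ be its dimension. Then $H^0(U,R)$ is the
space of invariant vectors in $R$, and $H^1(U,R)=Z^1(U,R)/\delta R$, where $Z^1(U,R)$ consists of the
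cocycles $\pi\to U$ mapping $\Gamma$ into $R$. There is a long exact sequence
\[
\cdots\to H^j(U,R)\to H^j(M;U)\to H^j(\partial M;U/R)\to\cdots.
\]
By Poincar\'e--Lefschetz duality and the five lemma, $H^j(U,R)$ is dual to $H^{3-j}(U^*,R^\perp)$. Taking
Euler characteristics gives
\begin{equation}\label{eq:Euler}
h^0(U,R)-h^1(U,R)+h^1(U^*,R^\perp)-h^0(U^*,R^\perp)=(1-g)\big(2\dim R-\dim U\big).
\end{equation}
We shall also use that $\dim H^2(M,\partial M;\C)-\dim H^1(M,\partial M;\C)=g$.

\begin{lemma}\label{lem:One}
The space $H^1(Y,S)$ has dimension one, and is spanned by $\beta$.
\end{lemma}
\begin{proof}
If $\beta=\delta s$ with $s\in S$, then $L\oplus\C(e-s)$ is an invariant plane in $F_{i+1}$, which
contradicts~\eqref{eq:LW}. So $m=h^1(Y,S)$ is at least $1$. Since $h^0(Y,S)=0$, formula~\eqref{eq:Euler} gives
\[
\dim Z^1(Y,S)=m+i-1,\qquad\dim Z^1(Y^*,S^\perp)=m+g-1+i.
\]

Let $\mathcal X$ be the variety of all representations of the form~\eqref{eq:Block} with the given $\rho_Y$.
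Twisted back by $\chi$, these are framed representations with constant character. The entries
$\xi\rho_Y^{-1}$ and $\beta$ range over the two spaces of cocycles above. The remaining condition is
\[
\phi(\gamma\gamma')-\phi(\gamma)-\phi(\gamma')=\xi(\gamma)\beta(\gamma').
\]
The right hand side is a $2$-cocycle vanishing on $\Gamma\times\Gamma$, and $\phi$ exists exactly when its
class in $H^2(\pi,\Gamma;\C)$ is zero. This group injects into $H^2(M,\partial M;\C)$ by the five lemma. When
$\phi$ exists, it is unique up to $H^1(M,\partial M;\C)$. So every component of $\mathcal X$ has dimension at
least
\[
(m+i-1)+(m+g-1+i)-g=2m+2i-2.
\]

By (R), each generic member of a component through $\rho$ is conjugate to $\rho$ by a matrix $a$ preserving
$F(v)$. The algebra $E_{x,i}$ of such a member contains $b$, so by Lemma~\ref{lem:Endo} it is spanned by $1$
and $b$. Hence $aba^{-1}\in\C b$, and $a$ preserves $L$ and $W$. On $Y$ it commutes with $\rho_Y$ and preserves
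$S$, so we may scale $a$ to be the identity on $Y$. Then $a$ is given by two scalars, an element of $S^\perp$
and an element of $S$. Such matrices form a set of dimension $2i+1$. Therefore $2m+2i-2\leq2i+1$, and $m=1$.
\end{proof}

\subsubsection{Conclusion for $n=3$}
The composition factors of $V$ are $\chi$, $\chi$ and $\chi\otimes Y$, so $\tau$ fixes $\chi$ and $Y$. The module
$V/L$ with its flag is determined by the line spanned by $\beta$ in $H^1(Y,S)$, and so is stable by
Lemma~\ref{lem:One}. Lemma~\ref{lem:Extension} applies with $U=L$.

\subsubsection{Conclusion for $n=5$}\label{sec:Five}
Since $1\notin J(v)$, the cocycle $\beta$ does not vanish on $\Gamma$. In particular $\Gamma$ is non-trivial, so
our assumption on $M$ gives $g=1$. Since $3,4\notin J(v)$, some $u\in\Gamma$ has a single Jordan block on
$W/F_1\cong V/F_2$. Let $\Lambda\supset L$ be the largest invariant subspace of $W$ on which $\pi$ acts
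unipotently. Put $Y'=W/\Lambda$, and let $S'$ be the image of $F_1$. Then $Y'$ has no non-zero invariant vectors,
and by~\eqref{eq:Five} it is spanned by the translates of $S'$. We claim:
\begin{enumerate}
\item[(1)] $\Lambda\cap F_1=0$, and $\pi$ acts on $\Lambda$ by $\gamma\mapsto\exp(\psi(\gamma)X)$, where
$\psi\colon\pi\to\Z$ is a homomorphism and $X$ is nilpotent with a single Jordan block;
\item[(2)] $h^1(Y',S')=1$.
\end{enumerate}
If $\Lambda=L$, these follow from~\eqref{eq:LW} and Lemma~\ref{lem:One}. So suppose that $Y$ has an invariant
vector $y\neq0$.

Let $\eta\colon\pi\to\C$ be a homomorphism vanishing on $\Gamma$. The cocycle $\eta y$ vanishes on $\Gamma$, as do
all elements of $\delta S$, whereas $\beta$ does not. By Lemma~\ref{lem:One}, $\eta y=\delta s$ for some $s\in S$.
If $s\neq0$, then $S+\C y$ is invariant, which is impossible because the translates of $S$ span $Y$. So $\eta=0$.
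Thus $H^1(M,\partial M;\C)=0$. It follows that $H^1(M;\C)$ is spanned by a single $\psi\colon\pi\to\Z$, and that
$\psi(\Gamma)\neq0$.

The Zariski closure of the image of a unipotent representation of $\pi$ now has abelianization of dimension at
most one, so it has dimension at most one. Such a representation therefore has the form $\exp(\psi X)$, and all of
its $\Gamma$-invariant subspaces are $\pi$-invariant. As $F_1$ is not invariant, $V$ is not unipotent, so
$\Lambda\neq W$. Hence $\Lambda\cap F_1=0$ by~\eqref{eq:Five}. Then $\Lambda$ embeds in $W/F_1$ as a
$\Gamma$-module, and (1) follows.

Put $Q=\Lambda/L$. The translates of $S$ span $Y$, so $h^0(Y^*,S^\perp)=0$, and likewise $h^0(Y'^*,S'^\perp)=0$.
Since $g=1$, formula~\eqref{eq:Euler} gives $h^1(Y^*,S^\perp)=1$ and $h^1(Y'^*,S'^\perp)=h^1(Y',S')$. As
$S\cap Q=0$, the sequence $0\to Y'^*\to Y^*\to Q^*\to0$ gives an exact sequence
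\[
0\to H^0(M;Q^*)\to H^1(Y'^*,S'^\perp)\to H^1(Y^*,S^\perp)\to H^1(M;Q^*).
\]
The last map sends the class of $\xi\rho_Y^{-1}$ to that of the extension $0\to L\to\Lambda\to Q\to0$, which is
non-zero by (1). So this map is injective. By (1) again, $H^0(M;Q^*)$ has dimension one. This proves (2).

The image $\beta'\in Z^1(Y',S')$ of $\beta$ does not vanish on $\Gamma$, so it spans $H^1(Y',S')$. Suppose that
$\dim Y'\geq2$, and let $e'\in Y'\setminus S'$ be fixed by $\Gamma$ modulo $S'$. The class of $\delta e'$ in
$H^1(Y',S')$ is non-zero, because $Y'$ has no invariant vectors. It is thus a non-zero multiple of $\beta'$, and so
$\Gamma$ does not fix $e'$. Since $u$ has a single Jordan block on $Y'/S'$, the argument of Lemma~\ref{lem:J} shows
that some element of $\Gamma$ has a single Jordan block on $Y'$. Every non-zero invariant subspace of $Y'$ then
contains $S'$, and so equals $Y'$.

In all cases, therefore, $Y'$ is irreducible and non-trivial, and has a unique $\Gamma$-invariant flag. The composition
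factors of $V$ are $\chi\otimes Y'$, once, and $\chi$, at least twice. So $\tau$ fixes $\chi$ and the isomorphism class
of $Y'$. Now $\Lambda$ is stable by (1), and $V/\Lambda$ is stable by (2), being determined with its flag by the line
spanned by $\beta'$. Lemma~\ref{lem:Extension} completes the proof of Theorem~\ref{thm:Isolated}.\qed

\subsection{Proof of Corollary~\ref{cor:Finite}}
The points with a given character form a constructible set, being the image of the variety of generic framed
representations with that character. If this set is finite, Theorem~\ref{thm:Isolated} applies to each point. If it is
infinite, it is uncountable, so not all of its points have coordinates in the countable field $k_\rho$.\qed

\begin{thebibliography}{99}

\bibitem{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes
r\'eductifs.~I}, Invent. Math. \textbf{12} (1971), 95--104.

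\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory},
Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

\bibitem{GGZ} S.~Garoufalidis, M.~Goerner and C.~K.~Zickert, \emph{The Ptolemy field of $3$-manifold
representations}, Algebr. Geom. Topol. \textbf{15} (2015), 371--397; arXiv:1401.5542.

\bibitem{GTZ} S.~Garoufalidis, D.~P.~Thurston and C.~K.~Zickert, \emph{The complex volume of
$\SL(n,\C)$-representations of $3$-manifolds}, Duke Math. J. \textbf{164} (2015), 2099--2160.

\bibitem{Gilles} S.~Gilles, \emph{Fock--Goncharov coordinates for semisimple Lie groups}, arXiv:2104.04941.

\bibitem{GZ} M.~Goerner and C.~K.~Zickert, \emph{Triangulation independent Ptolemy varieties}, arXiv:1507.03238.

\bibitem{Kostant} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex
simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

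\bibitem{KS} A.~Kret and S.~W.~Shin, \emph{Galois representations for general symplectic groups},
J. Eur. Math. Soc. \textbf{25} (2023), 75--152.

\bibitem{Larsen} M.~Larsen, \emph{On the conjugacy of element-conjugate homomorphisms}, Israel J. Math.
\textbf{88} (1994), 253--277.

\bibitem{Steinberg} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES
\textbf{25} (1965), 49--80.

\bibitem{Zickert} C.~K.~Zickert, \emph{Fock--Goncharov coordinates for rank two Lie groups}, arXiv:1605.08297.

\end{thebibliography}

\end{document}
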